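\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand\ca{\mathcal A}
\newcommand\cb{\mathcal B}
\newcommand\cc{\mathcal C}
\newcommand\ce{\mathcal E}
\newcommand\ck{\mathcal K}
\newcommand\cu{\mathcal U}
\newcommand\cv{\mathcal V}
\newcommand\core{\mathsf K}
\newcommand\Acc{\operatorname{Acc}}
\newcommand\Ult{\operatorname{Ult}}

\begin{document}
\title{Hanf numbers via tall cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large cardinal hypothesis needed for joint embedding, amalgamation and their disjoint versions to have Hanf numbers in accessible categories. Lieberman and Rosick\'y proved that each of these properties holds everywhere once it holds in all sizes below a sufficiently strongly compact cardinal. We show that a single large size, subject to a mild arithmetic condition, already gives the property in all large sizes, and that strong compactness can be weakened to a form of tallness. The weaker hypothesis is necessary: such Hanf numbers exist for all accessible categories if and only if there is a proper class of almost tall cardinals. In particular, a proper class of strong cardinals suffices and a proper class of measurable cardinals does not.
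\end{abstract}

\maketitle

\section{Introduction}

Outside first order logic, the joint embedding and amalgamation properties (JEP, AP) and their disjoint versions (DJEP, DAP) can hold in some sizes and fail in others. Baldwin and Boney \cite{BaBo} showed that, in an abstract elementary class (AEC), each of them passes from the sizes below a strongly compact cardinal to the sizes above it. Lieberman and Rosick\'y \cite{LR} carried this over to accessible categories. Their theorem says that if $\ck$ is $\lambda$-accessible, $\kappa\trianglerighteq\lambda$ is $\mu_\ck$-strongly compact, and one of the four properties holds for the $\kappa$-presentable objects of $\ck$, then it holds for all objects. Here $\mu_\ck$ is a cardinal computed from the $\lambda$-presentable objects. Their tool, the accessibility of powerful images, is equivalent to a proper class of almost strongly compact cardinals (\cite{BU}). This leaves open how much set theory the Hanf numbers themselves require.

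The answer depends on what is assumed about $\ck$. If the property is assumed in \emph{all} sizes below $\kappa$, Hanf's classical argument produces a cardinal $\kappa$ that works in ZFC (see Theorem~\ref{correct}(1)). The substantial versions assume less. Grossberg's conjecture for AECs (\cite{G} 9.3) assumes the property in \emph{one} large size. Boney and Souldatos \cite{BS}, following Baldwin and Boney, assume it in \emph{cofinally many} sizes below $\kappa$. In both versions one asks for the property in all sizes from $\kappa$ on. For AECs, the first measurable cardinal is a lower bound for the cofinal version of JEP (\cite{BS}), and lower bounds for AP are given in \cite{KLH}.

We settle both versions for accessible categories. Let $\Acc(\lambda,\theta)$ consist of the $\lambda$-accessible categories having, up to isomorphism, at most $2^\theta$ morphisms between $\lambda$-presentable objects, where $\lambda$ is uncountable and $\theta^{<\lambda}=\theta$. Call $\kappa$ \emph{$(\lambda,\theta)$-tall} if it can be sent arbitrarily high by elementary embeddings $j:V\to M$ with critical point above $\theta$ and ${}^{<\lambda}M\subseteq M$. Our main result, Theorem~\ref{main}, is the following.
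\begin{quote}\itshape
For each of JEP, AP, DJEP and DAP, and in either of the two senses, $\Acc(\lambda,\theta)$ has a Hanf number if and only if there is a $(\lambda,\theta)$-tall cardinal.
\end{quote}
The sizes in which the property is assumed must satisfy an arithmetic condition. It holds for all large regular cardinals sharply greater than $\lambda$ and, under the singular cardinal hypothesis (SCH), for all large cardinals of cofinality at least $\lambda$. The conclusion covers all large sizes.

The cardinal $\kappa$ of \cite{LR} turns out to be a Hanf number in Grossberg's sense (Theorem~\ref{compact}), so the hypothesis used there yields a stronger conclusion. Every limit of strong cardinals above $\theta$ is one as well (Theorem~\ref{correct}). We also obtain an exact threshold. A property that holds in all large sizes holds from the least $(\lambda,\theta)$-tall cardinal on, and this is false for every smaller cardinal (Theorem~\ref{threshold}).

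The positive results, in Section~\ref{transfer}, come from one observation: if a diagram $S$ cannot be completed, then neither can any diagram lying between $j[S]$ and $j(S)$. A tall cardinal therefore moves counterexamples up into a prescribed size.

The converse needs a category in which amalgamation holds in many sizes and still detects the absence of embeddings $j$. In Section~\ref{realize} we give a general construction. For any two hereditary projective classes $\cv\subseteq\cu$, it produces an accessible category that has all four properties in the sizes where the classes agree and none of them in the other sizes. In Section~\ref{converse} we apply it to classes that measure how far a model of set theory can be enlarged. The use of non-extendible models to obstruct joint embedding comes from \cite{BS}, which builds on \cite{BaSh}. The form of tallness we use, and its connection with enlarging models of infinitary sentences, are due to Gitman and Osinski \cite{GO}, who build on Hamkins \cite{H}.

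Section~\ref{strength} shows that the existence of these Hanf numbers for all accessible categories has at least the consistency strength of a strong cardinal. In the last section we compare the least Hanf number with the least tall cardinal and say what is left undecided.

\section{Preliminaries}\label{prelim}

We work in ZFC. We refer to \cite{AR} and \cite{MP} for accessible categories and to \cite{Ka} for large cardinals.

\begin{asm}
Throughout, $\lambda$ is an uncountable regular cardinal, $\theta$ is an infinite cardinal with $\theta^{<\lambda}=\theta$, and $\chi=2^\theta$. Thus $\lambda\leq\theta$ and $\chi^{<\lambda}=\chi$.
\end{asm}

A $\lambda$-accessible category $\ck$ belongs to $\Acc(\lambda,\theta)$ if a skeleton $\ca$ of its $\lambda$-presentable objects has at most $\chi$ morphisms. Every accessible category belongs to some $\Acc(\lambda,\theta)$. We always take $\ca\in H(\chi^+)$.

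Call a presheaf on $\ca$ \emph{flat} if every diagram with fewer than $\lambda$ morphisms in its category of elements has a cocone. The functor $X\mapsto\ck(-,X)\restriction\ca$ is an equivalence between $\ck$ and the full subcategory of flat presheaves, and this subcategory is closed under $\lambda$-directed colimits (\cite{AR} 2.24, 2.26). We identify $\ck$ with it.

An object $X$ then has a \emph{cardinality} $|X|$, its total number of elements. It also has a \emph{size} $\|X\|$, the least infinite cardinal $\mu$ such that $X$ is $\mu^+$-presentable. Our theorems concern size, which depends only on the category. The relation between the two notions is studied in \cite{LRV}; we prove what we need.

\begin{defi}
A cardinal $\mu$ is \emph{suitable} if $\mu^{<\lambda}=\mu>\chi$, and either $\mu$ is regular or $\alpha^{<\lambda}<\mu$ for all cardinals $\alpha<\mu$.
\end{defi}

The cardinals $(2^\nu)^+$ with $\nu\geq\theta$ are suitable, as are all regular $\mu>\chi$ with $\mu\triangleright\lambda$. The successor of a suitable cardinal is suitable. Under SCH, so is every $\mu>\chi$ of cofinality at least $\lambda$.

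\begin{lem}\label{sizes}
Let $X\in\ck\in\Acc(\lambda,\theta)$, and let $\nu=\nu^{<\lambda}\geq\chi$.
\begin{enumerate}
\item Any set of at most $\nu$ elements of $X$ lies in a flat subpresheaf $Y$ with $|Y|\leq\nu$.
\item $\|X\|\leq|X|+\chi$ and $|X|\leq(\|X\|+\chi)^{<\lambda}$.
\item If $\nu$ is suitable and $|X|>\nu$, then in (1) we can arrange $|Y|=\|Y\|=\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Form a chain of length $\lambda$ of subpresheaves of cardinality at most $\nu$. At each step add the vertex of a cocone for every diagram with fewer than $\lambda$ morphisms among the elements collected so far. There are at most $\nu$ such diagrams, and the union of the chain is flat.

(2) A presheaf $X$ is $(|X|+\chi)^+$-presentable among all presheaves, and hence in $\ck$. For the second inequality put $\nu'=(\|X\|+\chi)^{<\lambda}$, so that $(\nu')^{<\lambda}=\nu'$. By (1), $X$ is the $(\nu')^+$-directed union of its flat subpresheaves of cardinality at most $\nu'$. Being $(\nu')^+$-presentable, it equals one of them.

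(3) If $\alpha^{<\lambda}<\nu$ for all $\alpha<\nu$, choose $Y$ with $|Y|=\nu$ and apply (2). If $\nu$ is regular, let $Y$ be the union of a strictly increasing chain of length $\nu$ of subpresheaves as in (1). Then $Y$ is flat, has cardinality $\nu$, and is not $\nu$-presentable.
\end{proof}

We turn to the large cardinals.

\begin{defi}
An elementary embedding $j:V\to M$ into a transitive class is a \emph{$(\lambda,\theta)$-embedding} if ${}^{<\lambda}M\subseteq M$ and $j(\alpha)=\alpha$ for all $\alpha\leq\theta$. A cardinal $\kappa$ is \emph{$(\lambda,\theta)$-tall} if for every ordinal $\gamma$ there is a $(\lambda,\theta)$-embedding with $j(\kappa)>\gamma$. An uncountable cardinal $\kappa$ is \emph{almost tall} if it is $(\nu^+,2^\nu)$-tall for every infinite cardinal $\nu<\kappa$.
\end{defi}

This is a version of the tallness ``pushing up'' $\kappa$ of \cite{GO}. The proof of Lemma~\ref{extender} shows that it can be expressed using embeddings between sets. A cardinal $\kappa$ is \emph{tall} in the sense of \cite{H} if the embeddings can be chosen with critical point $\kappa$ and ${}^\kappa M\subseteq M$. Strong cardinals are tall (\cite{H}), and a tall cardinal above $\theta$ is $(\lambda,\theta)$-tall.

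The critical point of a nontrivial $(\lambda,\theta)$-embedding is a measurable cardinal above $\theta$. So these embeddings fix every element of $H(\chi^+)$, and a $(\lambda,\theta)$-tall cardinal exceeds $\chi$. Any cardinal above a $(\lambda,\theta)$-tall one is again $(\lambda,\theta)$-tall. Taking closure points, we see that $(\lambda,\theta)$-tall cardinals exist for all $\lambda$ and $\theta$ if and only if there is a proper class of almost tall cardinals.

A cardinal $\kappa>\theta$ is \emph{$\theta^+$-strongly compact} if every $\kappa$-complete filter extends to a $\theta^+$-complete ultrafilter. In that case $[Z]^{<\kappa}$ carries a fine $\theta^+$-complete ultrafilter for every set $Z$ (\cite{BM} 4.7). Its ultrapower gives the following.

\begin{fact}\label{cover}
If $\kappa$ is $\theta^+$-strongly compact and $Z$ is a set, there are a $(\lambda,\theta)$-embedding $j:V\to M$ and $D\in M$ with $j[Z]\subseteq D\subseteq j(Z)$ and $|D|^M<j(\kappa)$. In particular, $\kappa$ is $(\lambda,\theta)$-tall.
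\end{fact}

Lastly, $\kappa$ is \emph{$\Sigma_2$-correct} if $V_\kappa\prec_{\Sigma_2}V$. These cardinals form a closed unbounded class, satisfy $|V_\kappa|=\kappa$, and include all strong cardinals (\cite{Ka} \S26).

\section{Structural Properties Via Tall Cardinals}\label{transfer}

From now on $P$ is one of JEP, AP, DJEP and DAP, with the meanings given to them in \cite{LR}. In this section $\ck\in\Acc(\lambda,\theta)$.

\begin{defi}
An \emph{instance} of JEP or DJEP is a pair $(X_0,X_1)$ of objects. An \emph{instance} of AP or DAP is a span $X_0\leftarrow X\to X_1$. A \emph{solution} is a cospan $X_0\to Y\leftarrow X_1$, subject to the following conditions.
\begin{enumerate}
\item For AP, the resulting square commutes.
\item For DAP, the resulting square is a pullback.
\item For DJEP, the cospan is \emph{disjoint}: in every commutative square completing it, the fourth object is strictly initial.
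\end{enumerate}
Given an interval $J$ of cardinals, $\ck$ \emph{has $P$ on $J$} if every instance whose objects all have sizes in $J$ is solvable. For $J=\{\mu\}$ we say that $\ck$ \emph{has $P$ in size $\mu$}.
\end{defi}

\begin{rem}\label{absolute}
These conditions can be read off from elements. A square is a pullback in $\ck$ if and only if it is a pullback of presheaves. A cospan is disjoint if and only if its two maps have disjoint images at each $A\in\ca$ that is not strictly initial in $\ck$. Indeed, a common value at $A$ gives a completion with fourth object $A$. Conversely, if the condition on images holds, the fourth object of any completion is the colimit of a nonempty diagram of strictly initial objects, and so is strictly initial.

We fix $\ca$, together with the set of its objects that are strictly initial in $\ck$, as parameters. Both lie in $H(\chi^+)$. Being flat, being an instance and being a solution are then absolute between $V$ and the target of any $(\lambda,\theta)$-embedding. Note also that in a solution $Y$ may be replaced by any flat subpresheaf containing both images.
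\end{rem}

Call a natural transformation $e:S\to S'$ between instances \emph{tight} if its components are injective and, in the case of spans, the following holds: whenever $x_0\in X_0(A)$ and $x_1\in X_1(A)$ are such that $e(x_0)$ and $e(x_1)$ have a common preimage in $X'(A)$, the elements $x_0$ and $x_1$ have a common preimage in $X(A)$.

A tight map remains tight when its codomain is cut down to a subinstance containing its image. If $j$ is a $(\lambda,\theta)$-embedding, then $j(S)$ is an instance, and by elementarity $j$ restricts to a tight map $S\to j(S)$.

\begin{lem}\label{tight}
If $e:S\to S'$ is tight and $S'$ is solvable, then $S$ is solvable.
\end{lem}

\begin{proof}
Compose a solution of $S'$ with $e$. For JEP and AP there is nothing to check. For DJEP, a square completing the composite cospan gives a square, with the same fourth object, completing the original cospan. For DAP, suppose that $x_0$ and $x_1$ have the same image in $Y$. Then $e(x_0)$ and $e(x_1)$ have a unique common preimage in $X'$. So $x_0$ and $x_1$ have a common preimage in $X$ by tightness, and it is unique because $e$ is injective.
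\end{proof}

\begin{lem}\label{sub}
Let $S$ be an instance, let $\nu=\nu^{<\lambda}\geq\chi$, and let $Z$ be a set of at most $\nu$ elements of its objects.
\begin{enumerate}
\item $Z$ lies in a subinstance with at most $\nu$ elements whose inclusion is tight.
\item If $\nu$ is suitable, $Z$ lies in a subinstance that keeps each object of $S$ of cardinality at most $\nu$, and replaces every other object by one of cardinality and size $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We obtain subinstances from Lemma~\ref{sizes}. For a span we first choose the subobject of $X$, and then choose subobjects of $X_0$ and $X_1$ containing its images. This proves (2). For (1), repeat the choice $\lambda$ times, each time adding a common preimage for every pair of elements already collected that has one in $S$, and take the union.
\end{proof}

\begin{thm}\label{descent}
Let $\kappa$ be $(\lambda,\theta)$-tall, and suppose that $\ck$ has $P$ in a suitable size $\mu\geq\kappa$. Then every instance whose objects have cardinalities in $[\kappa,\mu]$ is solvable. In particular, $\ck$ has $P$ on $[\kappa,\mu]$.
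\end{thm}

\begin{proof}
Let $S$ be such an instance, and take a $(\lambda,\theta)$-embedding with $j(\kappa)>\mu^+$. All objects of $j(S)$ have cardinality greater than $\mu$. By Lemma~\ref{sub}(2), the image of $S$ lies in a subinstance $S'$ of $j(S)$ whose objects all have size $\mu$. Now $S'$ is solvable and $S\to S'$ is tight, so $S$ is solvable. For the last assertion, Lemma~\ref{sizes}(2) shows that an object with size in $[\kappa,\mu]$ has cardinality in $[\kappa,\mu]$.
\end{proof}

We can now make the two versions from the introduction precise.

\begin{defi}\label{hanf}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\kappa$ is a \emph{Hanf number} for $P$ over $\Acc(\lambda,\theta)$ if every $\ck\in\Acc(\lambda,\theta)$ that has $P$ in some suitable size $\mu\geq\kappa$ has $P$ on $[\kappa,\infty)$.
\item $\kappa$ is a \emph{cofinal Hanf number} for $P$ over $\Acc(\lambda,\theta)$ if it is a limit of suitable cardinals, and every $\ck\in\Acc(\lambda,\theta)$ that has $P$ in cofinally many suitable sizes below $\kappa$ has $P$ on $[\kappa,\infty)$.
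\end{enumerate}
We do not require $\kappa$ to be least.
\end{defi}

\begin{thm}\label{correct}
Let $\kappa>\theta$ be $\Sigma_2$-correct.
\begin{enumerate}
\item If $\ck$ has $P$ on $[\aleph_0,\kappa)$, then every instance in $\ck$ is solvable.
\item If some $\delta<\kappa$ is $(\lambda,\theta)$-tall, then $\kappa$ is both a Hanf number and a cofinal Hanf number for $P$ over $\Acc(\lambda,\theta)$.
\end{enumerate}
Both parts apply to every limit of strong cardinals above $\theta$.
\end{thm}

\begin{proof}
For a cardinal $\delta<\kappa$, let $\Phi_\delta$ say that there is an unsolvable instance whose objects all have cardinality at least $\delta$. Suppose that $\eta=|V_\eta|>\delta+\chi$. Then $V_\eta$ is correct about flatness. By Lemma~\ref{sizes}(1) and Remark~\ref{absolute}, it also contains a solution of each of its solvable instances. So $\Phi_\delta$ holds if and only if it holds in some such $V_\eta$, and this is a $\Sigma_2$ statement with parameters in $V_\kappa$. Hence, if $\Phi_\delta$ holds, it has a witness whose objects have cardinalities in $[\delta,\kappa)$.

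Taking $\delta=0$ proves (1). In (2), either hypothesis on $\ck$ from Definition~\ref{hanf} excludes such a witness, by Theorem~\ref{descent}. So $\Phi_\delta$ fails, and $\ck$ has $P$ on $[\delta,\infty)$.
\end{proof}

At a strongly compact cardinal no further reflection is needed. The first step of the next proof is the ultraproduct argument of \cite{BaBo}.

\begin{thm}\label{compact}
Let $\kappa$ be $\theta^+$-strongly compact.
\begin{enumerate}
\item If $\alpha^{<\lambda}<\kappa$ for all $\alpha<\kappa$ and $\ck$ has $P$ on $[\aleph_0,\kappa)$, then every instance in $\ck$ is solvable.
\item $\kappa$ is a Hanf number for $P$ over $\Acc(\lambda,\theta)$. If it is a limit of suitable cardinals, it is also a cofinal Hanf number.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be unsolvable. We claim that some set of fewer than $\kappa$ elements of $S$ lies in no solvable subinstance. Otherwise, apply Fact~\ref{cover} to the set of elements of $S$. By elementarity and Remark~\ref{absolute}, $D$ lies in a solvable subinstance $S'$ of $j(S)$. The map $S\to S'$ is tight, contrary to Lemma~\ref{tight}.

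By the claim and Lemma~\ref{sub}(1), $S$ has an unsolvable tight subinstance $S_0$ with at most $(\alpha+\chi)^{<\lambda}$ elements, for some $\alpha<\kappa$. This proves (1).

For (2), suppose that the objects of $S$ have size, and hence cardinality, at least $\kappa$. Either hypothesis on $\ck$ provides a suitable $\mu>\alpha$ such that $\ck$ has $P$ in size $\mu$. Let $S_1\supseteq S_0$ be given by Lemma~\ref{sub}(2) with $\nu=\mu$. It is unsolvable by Lemma~\ref{tight}. If $\mu<\kappa$, all its objects have size $\mu$, which contradicts the choice of $\mu$. If $\mu\geq\kappa$, they have cardinalities in $[\kappa,\mu]$, which contradicts Theorem~\ref{descent}.
\end{proof}

\begin{rem}
In \cite{LR}, $\mu_\ck=(\gamma^{<\gamma})^+$, where $\gamma\trianglerighteq\lambda$ bounds the size of $\ca$. With $\theta=\gamma^{<\gamma}$ we have $\ck\in\Acc(\lambda,\theta)$ and $\mu_\ck=\theta^+$. So Theorem~\ref{compact}(1) recovers the theorem of \cite{LR} for such $\ck$. Part (2) uses the same large cardinal, and does not need $\kappa\trianglerighteq\lambda$.
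\end{rem}

\section{Prescribing the Sizes of Failure}\label{realize}

All vocabularies now have at most $\theta$ symbols, each of arity less than $\lambda$. Relation symbols have positive arity, and embeddings preserve and reflect relations.

\begin{defi}
Let $\sigma$ be a relational vocabulary. A class $\cc$ of $\sigma$-structures is \emph{projective} if there is a sentence $\psi$ of $L_{\theta^+,\lambda}$, in a larger vocabulary with a unary predicate $Q$, such that $\cc$ consists of the $\sigma$-structures induced on $Q$ in the models of $\psi$. It is \emph{hereditary} if it is closed under substructures.
\end{defi}

Thus a projective definition may assert the existence of auxiliary sets, relations and functions. For example, the structures that embed into members of a projective class form a hereditary projective class. The next lemma is the usual Skolemization, put in relational form.

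\begin{lem}\label{skolem}
If $\cc$ is hereditary and projective, there are a relational vocabulary $\sigma^+\supseteq\sigma$ and a class $\cc^+$ of $\sigma^+$-structures, closed under isomorphisms, substructures and $\lambda$-directed unions, whose $\sigma$-reducts are exactly the members of $\cc$.
\end{lem}

\begin{proof}
The sentence $\psi$ has at most $\theta$ subformulas, each with fewer than $\lambda$ free variables. Adding Skolem functions gives a universal theory $T$, with fewer than $\lambda$ variables in each axiom, such that the reducts of models of $T$ are exactly the models of $\psi$. The models of $T$ are closed under substructures and under $\lambda$-directed colimits of embeddings.

For each $0<\ell<\lambda$ and each atomic formula of this vocabulary with variables among $(x_\xi)_{\xi<\ell}$, add an $\ell$-ary relation symbol to $\sigma$. This adds at most $\theta^{<\lambda}=\theta$ symbols. Let $\cc^+$ consist of the structures induced by these formulas on subsets $X\subseteq Q^N$, where $N\models T$. This class is closed under substructures, and its reducts are the members of $\cc$ because $\cc$ is hereditary.

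The $\sigma^+$-structure on a nonempty $X$ determines the substructure $\langle X\rangle$ of $N$ that it generates. Likewise, an embedding $X\to X'$ extends uniquely to an embedding $\langle X\rangle\to\langle X'\rangle$. So the union of a $\lambda$-directed system $(X_d)$ in $\cc^+$ is induced from the colimit of the $\langle X_d\rangle$, which is a model of $T$.
\end{proof}

The expansions in $\cc^+$ need not amalgamate even when their reducts do. We will therefore let an object carry a \emph{finite} list of expansions, only one of which has to lie in $\cc^+$. An amalgam can then add a new entry to the list. Finite lists survive $\lambda$-directed unions because $\lambda$ is uncountable.

\begin{thm}\label{realization}
Let $\cv\subseteq\cu$ be hereditary projective classes of $\sigma_0$-structures. There is $\ck\in\Acc(\lambda,\theta)$ such that, for every cardinal $\mu>\lambda$:
\begin{enumerate}
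\item if every member of $\cu$ of cardinality $\mu$ belongs to $\cv$, then $\ck$ has JEP, AP, DJEP and DAP in size $\mu$;
\item otherwise $\ck$ has none of these properties in size $\mu$.
\end{enumerate}
Moreover, all morphisms of $\ck$ are monomorphisms, and $\ck$ is well $\lambda$-accessible, that is, $\nu$-accessible for every regular $\nu\geq\lambda$.
\end{thm}

\begin{proof}
\emph{An auxiliary class.} Let $\sigma$ extend $\sigma_0$ by a unary predicate $F$ and an $n$-ary predicate $E_n$ for each $1\leq n<\omega$. A $\sigma$-structure $X$ belongs to $\cc$ if it has finitely many subsets, called \emph{pieces}, such that:
\begin{itemize}
\item[(a)] every tuple satisfying some $E_n$ lies within a single piece;
\item[(b)] every piece, as a $\sigma_0$-structure, embeds into a member of $\cu$ of cardinality at least $|X|$;
\item[(c)] if $F^X\neq\emptyset$, these members of $\cu$ can be chosen in $\cv$.
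\end{itemize}
The pieces need not cover $X$, and there may be none. The class $\cc$ is projective, with the pieces, the members of $\cu$ or $\cv$, and the required embeddings and injections as auxiliary data. Intersecting the pieces with a substructure shows that it is hereditary. Take $\sigma^+$ and $\cc^+$ from Lemma~\ref{skolem}.

\emph{The category.} An object $(I,X)$ of $\ck$ consists of a finite set $I$, a $\sigma$-structure $X$, and a $\sigma^+$-expansion $X^i$ of $X$ for each $i\in I$, such that $X^i\in\cc^+$ for at least one $i$. In particular, $I\neq\emptyset$ and $X\in\cc$. A morphism $(I,X)\to(J,Y)$ is a pair of injections $u:I\to J$ and $f:X\to Y$ such that $f:X^i\to Y^{u(i)}$ is an embedding for every $i\in I$. Thus $\ck$ is a full subcategory of a category of two-sorted relational structures and embeddings.

Let $(I,X)$ be the union of a $\lambda$-directed system of objects $(I_d,X_d)$. Any countably many indices have an upper bound, so $I$ is finite, and $I_d=I$ for all sufficiently large $d$. As $I$ is finite, some $i\in I$ satisfies $X_d^i\in\cc^+$ for a cofinal set of indices $d$. Hence $X^i\in\cc^+$. So $\ck$ has $\lambda$-directed colimits, computed as unions.

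For regular $\nu\geq\lambda$, an object $(I,X)$ is the $\nu$-directed union of its subobjects $(I,Y)$ with $|Y|<\nu$. It follows that $(I,X)$ is $\nu$-presentable if and only if $|X|<\nu$, and that $\ck$ is $\nu$-accessible. In particular, for $\mu>\lambda$, the object has size $\mu$ if and only if $|X|=\mu$. There are at most $2^\theta$ isomorphism types of $\lambda$-presentable objects, with at most $\theta$ morphisms between any two. So $\ck\in\Acc(\lambda,\theta)$.

\emph{Proof of (1).} Let $(I_0,X_0)$ and $(I_1,X_1)$ have size $\mu$. After renaming elements, we may assume that they intersect exactly in the base of the given span or, in the case of a pair, that they are disjoint. Give $X'=X_0\cup X_1$ the unions of the $\sigma$-relations. Then $X_0$ and $X_1$ are substructures of $X'$.

Each piece of $X_0$ or $X_1$ embeds into a member of $\cu$ of cardinality at least $\mu$. Since $\cu$ is hereditary, we may take this member to have cardinality exactly $\mu$, and then it lies in $\cv$. So the pieces of $X_0$ and $X_1$ together witness that $X'\in\cc$.

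Put $I'=I_0\cup I_1\cup\{i^*\}$ with $i^*$ new. For $i\in I_0\cup I_1$, interpret each symbol of $\sigma^+\setminus\sigma$ in $(X')^i$ as the union of its interpretations in those $X_l^i$ with $i\in I_l$. Let $(X')^{i^*}$ be any expansion of $X'$ in $\cc^+$. Then $(I',X')$ is an object containing both given objects as subobjects.

For a span, the resulting square is an intersection of substructures, and hence a pullback in $\ck$. For a pair, the images are disjoint. As no object of $\ck$ is empty, the cospan has no completion at all. This gives DAP and DJEP, and with them AP and JEP.

\emph{Proof of (2).} Let $A\in\cu\setminus\cv$ have cardinality $\mu$. Expand it by making $F$ empty and each $E_n$ true of all $n$-tuples. Let $X$ be a set of $\mu$ points with all relations empty. Let $X_0$ be the disjoint union of $X$ and $A$, and let $X_1$ be $X$ with one new point satisfying only $F$. All three structures are in $\cc$: the structure $X_0$ has the single piece $A$, and the other two need no pieces.

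Choose an object $(\{i\},X)$. For $l=0,1$, extend it to an object $(\{i,i_l\},X_l)$ as follows. In $X_l^i$ the symbols of $\sigma^+\setminus\sigma$ keep their interpretations from $X^i$, and $X_l^{i_l}$ is any expansion of $X_l$ in $\cc^+$. This is a span of objects of size $\mu$.

Suppose that its two outer objects map into some $(J,Y)$, and identify $A$ with its image. Then $Y\in\cc$ and $F^Y\neq\emptyset$. Let $A_1,\dots,A_k$ be pieces witnessing that $Y\in\cc$. We have $k\geq1$, since $E_1$ holds on $A$. If no piece contained $A$, we could pick $a_r\in A\setminus A_r$ for each $r$, and $E_k(a_1,\dots,a_k)$ would contradict (a). So $A$ lies in a piece, and (c) gives $A\in\cv$, a contradiction. Thus all four properties fail in size $\mu$.
\end{proof}

\section{The Converse}\label{converse}

We now choose $\cu$ and $\cv$. Consider transitive sets $N$ such that $\theta\in N$ and $[N]^{<\lambda}\subseteq N$; these are closed under sequences of length less than $\lambda$. Let $N^*$ be the structure on $N$ with a relation for each first order $\in$-formula and a predicate for $\{\alpha\}$ for each $\alpha\leq\theta$. An embedding $N^*\to N'^*$ is an elementary embedding that fixes all $\alpha\leq\theta$.

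\begin{defi}
Let $\cb$ be the class of structures that embed into some $N^*$. For $A\in\cb$, let $t(A)$ be the least cardinal $\nu$ such that $A$ embeds into no member of $\cb$ of cardinality at least $\nu$. Put $t(A)=\infty$ if there is no such $\nu$.
\end{defi}

A sentence of $L_{\theta^+,\lambda}$ can express extensionality, well-foundedness, closure under subsets of cardinality less than $\lambda$, and the intended meaning of each symbol. So $\cb$ is hereditary and projective. Note that $t(A)>|A|$, and that $A\subseteq A'$ implies $t(A)\geq t(A')$. The next lemma adapts the extender argument used in \cite{GO} for upward L\"owenheim--Skolem--Tarski numbers.

\begin{lem}\label{extender}
If $\kappa\geq\theta$ is not $(\lambda,\theta)$-tall, there is $A\in\cb$ with $\kappa<t(A)<\infty$.
\end{lem}

\begin{proof}
Let $\eta$ be the ordinal sum $\kappa+\lambda$. It has cofinality $\lambda$, so $A=V_\eta^*$ belongs to $\cb$, and $t(A)>\kappa$. Suppose that $t(A)=\infty$. Then there are elementary embeddings $e:V_\eta\to N$ fixing all $\alpha\leq\theta$, with $N$ as above and $|N|$ arbitrarily large. In $V_\eta$, every set has rank less than $\kappa+\xi$ for some $\xi<\lambda$. Since $e(\lambda)=\lambda$, it follows that $N\subseteq V_{e(\kappa)+\lambda}$. So $e(\kappa)$ can be made arbitrarily large. It suffices to construct from $e$ a $(\lambda,\theta)$-embedding $j$ with $j(\kappa)\geq e(\kappa)$.

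Let $D={}^{<\lambda}\kappa$. By the closure of $N$, we have $e(D)={}^{<\lambda}e(\kappa)$. For $a\in e(D)$, the set
\[U_a=\{Z\subseteq D\mid a\in e(Z)\}\]
is a $\theta^+$-complete ultrafilter. Write $a\leq b$ if $a=e(p)(b)$ for some $p:D\to D$. Composition with $p$ then induces an elementary embedding $\Ult(V,U_a)\to\Ult(V,U_b)$. It does not depend on $p$, since any two choices agree $U_b$-almost everywhere. The preorder is $\lambda$-directed, because fewer than $\lambda$ sequences are bounded by their concatenation. Let $j:V\to M$ be the direct limit.

Each $\Ult(V,U_a)$ is well-founded and closed under sequences of length less than $\lambda$, and its ultrapower map fixes all $\alpha\leq\theta$. Any fewer than $\lambda$ elements of $M$ come from a single one of these ultrapowers. Since $\lambda>\omega$, it follows that $M$ is well-founded, and we take it to be transitive. It follows too that $j$ and the limit maps fix all $\alpha\leq\theta$, and hence that ${}^{<\lambda}M\subseteq M$.

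Finally, send $\beta<e(\kappa)$ to the element of $j(\kappa)$ represented at $a=\langle\beta\rangle$ by the function $x\mapsto x(0)$. Comparing two such elements at $a=\langle\beta,\beta'\rangle$ shows that this map is strictly increasing. Hence $j(\kappa)\geq e(\kappa)$.
\end{proof}

Write $\beth_0(\nu)=\nu$, $\beth_{n+1}(\nu)=2^{\beth_n(\nu)}$ and $\beth_\omega(\nu)=\sup_n\beth_n(\nu)$. For $A\in\cb$ put
\[b(A)=2^{\beth_\omega(t(A))},\]
with $b(A)=b(A)^+=\infty$ when $t(A)=\infty$. We use $b$ in place of $t$ so that the sizes of failure will be suitable and far apart.

\begin{lem}\label{classes}
Consider structures $(Y,A)$ consisting of a set $Y$ and a distinguished subset that carries a structure $A\in\cb$. The classes
\[\cv=\{(Y,A)\mid |Y|\leq b(A)\},\qquad \cu=\{(Y,A)\mid |Y|\leq b(A)^+\}\]
are hereditary and projective.
\end{lem}

\begin{proof}
Passing to a substructure does not increase $|Y|$ and does not decrease $t(A)$, so both classes are hereditary.

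A set has cardinality at most $\nu$ if and only if it has a linear order in which every point has fewer than $\nu$ predecessors. Consequently, for any set $Y'$, we have $|Y'|\leq b(A)$ if and only if the following data exist:
\begin{itemize}
\item a linearly ordered set $Z_0$ and, for each $z\in Z_0$, a structure $B_z\in\cb$, an embedding $A\to B_z$, and an injection of the predecessors of $z$ into $B_z$;
\item sets $Z_1,Z_2,\dots$ and binary relations coding injections $Z_{n+1}\to\mathcal P(Z_n)$;
\item a binary relation coding an injection $Y'\to\mathcal P(\bigcup_nZ_n)$.
\end{itemize}
This is a projective condition: a family of auxiliary structures indexed by $z$ is described by giving each auxiliary symbol one more argument. So $\cv$ is projective.

Similarly, $|Y|\leq b(A)^+$ if and only if $Y$ has a linear order in which the set $Y'$ of predecessors of each point satisfies $|Y'|\leq b(A)$. Indexing the data above by the points of $Y$ shows that $\cu$ is projective.
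\end{proof}

\begin{thm}\label{example}
There is a well $\lambda$-accessible category $\ck_{\lambda,\theta}\in\Acc(\lambda,\theta)$, all of whose morphisms are monomorphisms, such that for each of the four properties $P$:
\begin{enumerate}
\item for every $\mu>\lambda$, it has $P$ in size $\mu$ or in size $\mu^+$;
\item if $\kappa$ is not $(\lambda,\theta)$-tall, it fails $P$ in some suitable size above $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{realization} to the classes of Lemma~\ref{classes}. Since $|A|<b(A)$, the sizes above $\lambda$ in which $P$ fails are exactly those of the form $b(A)^+$ with $t(A)<\infty$.

If $b(A)<b(A')<\infty$, then $\beth_\omega(t(A'))$ is a strong limit cardinal above $\beth_\omega(t(A))$, so $b(A')>b(A)^+$. Thus no two sizes of failure are consecutive, which is (1).

In (2) we may assume that $\kappa\geq\theta$, because $\theta$ is not $(\lambda,\theta)$-tall. For $A$ as in Lemma~\ref{extender}, the cardinal $b(A)^+$ is suitable and exceeds $\kappa$.
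\end{proof}

We first obtain a characterization of individual cardinals.

\begin{thm}\label{threshold}
For each of the four properties $P$ and each infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $(\lambda,\theta)$-tall.
\item Every $\ck\in\Acc(\lambda,\theta)$ that has $P$ in a suitable size $\mu\geq\kappa$ has $P$ on $[\kappa,\mu]$.
\item Every $\ck\in\Acc(\lambda,\theta)$ that has $P$ in arbitrarily large suitable sizes has $P$ on $[\kappa,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{descent} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Successors of suitable cardinals are suitable, so $\ck_{\lambda,\theta}$ has $P$ in arbitrarily large suitable sizes by Theorem~\ref{example}(1). If (3) holds, it has $P$ on $[\kappa,\infty)$, and Theorem~\ref{example}(2) gives (1).
\end{proof}

\begin{thm}\label{main}
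For each of the four properties $P$, the following are equivalent.
\begin{enumerate}
\item There is a $(\lambda,\theta)$-tall cardinal.
\item There is a Hanf number for $P$ over $\Acc(\lambda,\theta)$.
\item There is a cofinal Hanf number for $P$ over $\Acc(\lambda,\theta)$.
\item Every $\ck\in\Acc(\lambda,\theta)$ either has $P$ in all sufficiently large suitable sizes or fails $P$ in all sufficiently large suitable sizes.
\end{enumerate}
Every Hanf number of either kind is itself $(\lambda,\theta)$-tall. The four statements hold for all $\lambda$ and $\theta$ if and only if there is a proper class of almost tall cardinals.
\end{thm}

\begin{proof}
Assume (1). Then (2) and (3) follow from Theorem~\ref{correct}(2), and (4) follows from Theorem~\ref{threshold}.

By Theorem~\ref{example}(1), $\ck_{\lambda,\theta}$ has $P$ in arbitrarily large suitable sizes, and in cofinally many suitable sizes below any limit of suitable cardinals. So if $\kappa$ is a Hanf number of either kind, $\ck_{\lambda,\theta}$ has $P$ in all suitable sizes above $\kappa$. Under (4) the same is true for some $\kappa$. In each case $\kappa$ is $(\lambda,\theta)$-tall by Theorem~\ref{example}(2). The last assertion now follows from the remarks on almost tall cardinals in Section~\ref{prelim}.
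\end{proof}

Both theorems remain true if one considers only well $\lambda$-accessible categories whose morphisms are monomorphisms, since $\ck_{\lambda,\theta}$ is of this kind. We also recover Hamkins's notion.

\begin{cor}
A measurable cardinal $\kappa$ is tall if and only if, for all $\lambda,\theta<\kappa$, every $\ck\in\Acc(\lambda,\theta)$ that has AP in arbitrarily large suitable sizes has AP on $[\kappa,\infty)$.
\end{cor}

\begin{proof}
By Theorem~\ref{threshold}, the condition says that $\kappa$ is almost tall, and this holds if $\kappa$ is tall. Conversely, let $j_0:V\to M_0$ be the ultrapower by a normal measure on $\kappa$. If $\kappa$ is almost tall, then $M_0$ satisfies that $j_0(\kappa)$ is $(\kappa^+,2^\kappa)$-tall. Compose $j_0$ with the embeddings of $M_0$ that witness this. The composites have critical point $\kappa$, send $\kappa$ arbitrarily high, and have targets closed under $\kappa$-sequences.
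\end{proof}

\section{Consistency Strength}\label{strength}

A tall cardinal is equiconsistent with a strong cardinal (\cite{H}). Gitman and Osinski ask whether this remains true when the cardinal being pushed up is not the critical point (\cite{GO} 8.11). We prove the case we need, in which the degree of closure exceeds a measurable cardinal. The preceding sections do not depend on this one.

We use the core model $\core$ below a strong cardinal, as described in \cite{GM} \S1.1. Let $\ce(\alpha)$ consist of the full extenders with critical point $\alpha$ on its sequence. As in \cite{GM}, the sequence is expanded to include the extenders on $\alpha$ that appear on the sequences of ultrapowers by members of $\ce(\alpha)$. The Mitchell order on $\ce(\alpha)$ is well-founded, and we write $o(\alpha)$ for its height.

\begin{fact}\label{corefact}
Suppose that no transitive model of ZFC, set or proper class, has a strong cardinal.
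\begin{enumerate}
\item Each $\ce(\alpha)$ is a set. It belongs to $V_\beta$ whenever $\beta>\alpha$ is inaccessible in $\core$.
\item If $E\in\ce(\alpha)$ and $\core'=\Ult(\core,E)$, then $\core'\subseteq\core$ and $o^{\core'}(\alpha)<o^\core(\alpha)$. The generators of $E$ lie below the first inaccessible cardinal of $\core'$ above $\alpha$.
\item Every elementary embedding of $\core$ into a transitive class $W$ is the limit map of a linear iteration $(\core_\xi,\pi_{\xi\zeta})$ of $\core$ by extenders $E_\xi\in\ce^{\core_\xi}(\kappa_\xi)$, with strictly increasing critical points $\kappa_\xi$.
\end{enumerate}
\end{fact}

Part (3) is \cite{GM} 1.1(3), for the expanded sequence. The bounds in (1) and (2) hold because otherwise the initial segments of the extenders would make $\alpha$ strong, or strong up to an inaccessible cardinal. In (3), it follows that the generators of $E_\xi$ are not moved after stage $\xi+1$, and that $o^W(\kappa_\xi)=o^{\core_{\xi+1}}(\kappa_\xi)$.

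\begin{thm}\label{lower}
If there are a measurable cardinal $m<\lambda$ and a $(\lambda,\theta)$-tall cardinal $\kappa$, then some transitive model of ZFC has a strong cardinal.
\end{thm}

\begin{proof}
Suppose not. Let $\ce=\bigcup_{\alpha\leq\kappa}\ce(\alpha)$. Choose a cardinal $\beta$ above $\kappa$, $|\ce|$ and all generators of members of $\ce$, and put $\rho=(2^\beta)^+$. Take a $(\lambda,\theta)$-embedding $j:V\to M$ with $j(\kappa)>\rho$. Apply Fact~\ref{corefact}(3) to its restriction $\core\to W=\core^M$.

\emph{The iteration is long.} We show by induction on $\xi<\rho$ that $|\pi_{0\xi}(\beta\cup\ce)|\leq2^\beta$, and that $E_\xi$ exists and lies in $\pi_{0\xi}(\ce)$. Each element of $\pi_{0\xi}(\beta\cup\ce)$ has the form $\pi_{0\xi}(f)(a)$, where $f:[\beta]^{<\omega}\to\beta\cup\ce$ and $a$ is a finite set of generators of earlier extenders. There are at most $2^\beta$ such pairs. If the iteration ended at $\xi$, or if $\kappa_\xi>\pi_{0\xi}(\kappa)$, we would have $j(\kappa)=\pi_{0\xi}(\kappa)<\rho$. This completes the induction.

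At a limit stage $\xi$, the extender $E_\xi$ has a preimage at an earlier stage. By Fodor's lemma and the bound just proved, there is a stationary set $T\subseteq\rho$ of ordinals of cofinality $m$ such that $\pi_{\xi\zeta}(E_\xi)=E_\zeta$ for all $\xi<\zeta$ in $T$. Choose $\zeta\in T$ that is the supremum of an increasing sequence $(\xi_\gamma)_{\gamma<m}$ from $T$. Put
\[\eta=\kappa_\zeta,\qquad\eta_\gamma=\kappa_{\xi_\gamma},\qquad\tau=o^W(\eta),\qquad\tau_\gamma=o^W(\eta_\gamma).\]
The map $\pi_\gamma=\pi_{\xi_\gamma\zeta}$ has critical point $\eta_\gamma$. It sends $\eta_\gamma$ to $\eta$ and $\tau_\gamma$ to $\tau$, since these ordinals are defined in the same way from $E_{\xi_\gamma}$ and from $E_\zeta$.

\emph{An ultrapower.} Let $U$ be a normal measure on $m$. The model $M$ contains $U$ and is closed under $m$-sequences. Let $i:M\to M'$ be the ultrapower by $U$, let $W'=\core^{M'}$, and let $\eta^*=[\eta_\gamma]_U$. Then $\eta^*<i(\eta)$. By {\L}o\'s's theorem, $\eta^*$ is inaccessible in $W'$ and $o^{W'}(\eta^*)=[\tau_\gamma]_U$. Consider
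\[H=\{i(f)(a)\mid f\in W,\ \operatorname{dom}f=[\eta]^{<\omega},\ a\in[\eta^*]^{<\omega}\}.\]
We claim that
\begin{equation}\tag{$*$}
H\cap i(\eta)=\eta^*\qquad\text{and}\qquad\operatorname{otp}(H\cap i(\tau))\leq o^{W'}(\eta^*).
\end{equation}
Only functions $f$ with values in $\eta$, respectively in $\tau$, need be considered. Such an $f\in W$ has rank below $\kappa_{\zeta+1}$, so it lies in $\core_{\zeta+1}\subseteq\core_\zeta$. Hence $f=\pi_\gamma(f_\gamma)$ for all large $\gamma$. Write $a=[a_\gamma]_U$ with $a_\gamma\in[\eta_\gamma]^{<\omega}$. Then $i(f)(a)=[f(a_\gamma)]_U$, and $f(a_\gamma)=\pi_\gamma(f_\gamma(a_\gamma))$ for large $\gamma$.

If $f$ has values in $\eta$, then $f(a_\gamma)=f_\gamma(a_\gamma)<\eta_\gamma$, so $i(f)(a)<\eta^*$. As $\eta^*\subseteq H$, this proves the equality in $(*)$. For $f$ with values in $\tau$, the rule $i(f)(a)\mapsto[f_\gamma(a_\gamma)]_U$ is well defined and strictly increasing, by the elementarity of the $\pi_\gamma$. Its values lie below $[\tau_\gamma]_U$. This proves the inequality.

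\emph{A second iteration.} Apply Fact~\ref{corefact}(3) inside $M$ to $i\restriction W:W\to W'$. Let $\bar W$ be the first model of this iteration from which the remaining map $k:\bar W\to W'$ fixes all ordinals below $\eta^*$. Let $\bar\pi:W\to\bar W$ be the iteration map. The extenders used before $\bar W$ have critical points below $\eta^*$. Since $\eta^*$ is inaccessible in $W'$, their generators lie below $\eta^*$ as well. Therefore the range of $k$ is $H$.

By $(*)$, $\bar\pi(\eta)=\eta^*$, and so $k(\eta^*)=i(\eta)>\eta^*$. Thus the extender applied to $\bar W$ has critical point $\eta^*$. Fact~\ref{corefact}(2) now gives
\[o^{W'}(\eta^*)<o^{\bar W}(\eta^*)=\bar\pi(\tau)=\operatorname{otp}(H\cap i(\tau)),\]
which contradicts $(*)$.
\end{proof}

\begin{cor}
Let $P$ be any of the four properties.
\begin{enumerate}
\item The existence of a strong cardinal is equiconsistent with the existence of a measurable cardinal $m$ such that $P$ has a Hanf number over $\Acc(m^+,2^m)$.
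\item The existence of Hanf numbers for $P$ over every $\Acc(\lambda,\theta)$ follows from a proper class of strong cardinals. It does not follow from a proper class of measurable cardinals, if the latter is consistent.
\end{enumerate}
\end{cor}

\begin{proof}
Strong cardinals are tall and are limits of measurable cardinals. So (1) and the first half of (2) follow from Theorems~\ref{main} and~\ref{lower}.

If all the Hanf numbers exist, there are $(\lambda,\theta)$-tall cardinals for all $\lambda$ and $\theta$, and in particular there is a measurable cardinal. Theorem~\ref{lower} then gives a transitive model with a strong cardinal. Cutting it off at that cardinal gives a set model of ZFC with a proper class of measurable cardinals. The second half of (2) follows by the second incompleteness theorem.
\end{proof}

\section{Extensions}

The least $(\lambda,\theta)$-tall cardinal is the exact threshold in Theorem~\ref{threshold}, and it is a lower bound for the Hanf numbers of Theorem~\ref{main}. One might hope that it is always a Hanf number itself. This is so in Magidor's model \cite{Ma}, where the first measurable cardinal is strongly compact, provided $\theta$ lies below that cardinal. It can also fail, by an arbitrarily wide margin. So the reflection assumption in Theorem~\ref{correct}(2) cannot simply be dropped.

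\begin{prop}
Suppose that $\lambda$ is strongly compact, $\kappa$ is $(\lambda,\lambda)$-tall, and $\mu\geq\kappa$ is suitable. In some forcing extension $\kappa$ is still $(\lambda,\lambda)$-tall, but no cardinal $\leq\mu$ is a Hanf number for $P$ over $\Acc(\lambda,\lambda)$.
\end{prop}

\begin{proof}
Use the standard forcing to add a nonreflecting stationary set $T\subseteq\mu^+$ of ordinals of countable cofinality. It adds no $\mu$-sequences of ordinals. The tallness of $\kappa$ is witnessed by embeddings of the kind constructed in Lemma~\ref{extender}, which are generated by functions on a set of cardinality $\kappa^{<\lambda}\leq\mu$. By the usual argument for distributive forcing (see \cite{H}), the pointwise image of the generic filter generates a generic filter over the target. So these embeddings lift, and $\kappa$ remains $(\lambda,\lambda)$-tall.

Code an indexed family of nonempty countable sets by the graphs of $\omega$ functions from the indices to the points. Let $\cv$ consist of the structures that embed into the code of a family with an injective choice function. Define $\cu$ in the same way, using the families all of whose subfamilies of cardinality less than $\lambda$ have one. Both classes are hereditary and projective.

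By strong compactness the two classes coincide in the ground model. Hence they agree in cardinality $\mu$ in the extension. Now choose a cofinal $\omega$-sequence in each member of $T$. Every bounded part of this family has an injective choice function, because $T$ does not reflect. The whole family has none, by Fodor's lemma. So the category of Theorem~\ref{realization} has $P$ in size $\mu$ and fails $P$ in size $\mu^+$.
\end{proof}

Several matters are not settled here. We have drawn conclusions only from suitable sizes. We do not decide whether ``almost tall'' can be replaced by ``tall'' in the last assertion of Theorem~\ref{main}. The consistency strength of that assertion is located only between one strong cardinal and a proper class of them. Finally, Theorem~\ref{realization} relies on $\lambda$ being uncountable, so our lower bounds concern accessible categories and make no claim about AECs.

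\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem{BM} J. Bagaria and M. Magidor. Group radicals and strongly compact cardinals. \emph{Trans. AMS}, 366:1857--1877, 2014.

\bibitem{BaBo} J. Baldwin and W. Boney. Hanf numbers and presentation theorems in AECs. In \emph{Beyond First Order Model Theory}, ed. J. Iovino, CRC Press, 2017. arXiv:1511.02935.

\bibitem{BaSh} J. Baldwin and S. Shelah. Hanf numbers for extendibility and related phenomena. arXiv:2111.01704.

\bibitem{BS} W. Boney and I. Souldatos. A lower bound for the Hanf number for joint embedding. arXiv:1808.03017.

\bibitem{BU} W. Boney and S. Unger. Large cardinal axioms from tameness in AECs. \emph{Proc. AMS}, 145:4517--4532, 2017.

\bibitem{GM} M. Gitik and W. Mitchell. Indiscernible sequences for extenders, and the singular cardinal hypothesis. \emph{Ann. Pure Appl. Log.}, 82:273--316, 1996. arXiv:math/9507214.

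\bibitem{GO} V. Gitman and J. Osinski. Upward L\"owenheim--Skolem--Tarski numbers for abstract logics. arXiv:2404.12269.

\bibitem{G} R. Grossberg. Classification theory for abstract elementary classes. In \emph{Logic and Algebra}, Contemp. Math. 302, AMS, 2002.

\bibitem{H} J. D. Hamkins. Tall cardinals. \emph{Math. Log. Quart.}, 55(1):68--86, 2009.

\bibitem{Ka} A. Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{KLH} A. Kolesnikov and C. Lambie-Hanson. The Hanf number for amalgamation of coloring classes. arXiv:1409.2508.

\bibitem{LR} M. Lieberman and J. Rosick\'y. Hanf numbers via accessible images. \emph{Log. Methods Comput. Sci.}, 13(2:11), 2017. arXiv:1610.07816.

\bibitem{LRV} M. Lieberman, J. Rosick\'y, and S. Vasey. Internal sizes in $\mu$-abstract elementary classes. arXiv:1708.06782.

\bibitem{Ma} M. Magidor. How large is the first strongly compact cardinal? or A study on identity crises. \emph{Ann. Math. Log.}, 10:33--57, 1976.

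\bibitem{MP} M. Makkai and R. Par\'e. \emph{Accessible Categories: The Foundations of Categorical Model Theory}. AMS, 1989.

\end{thebibliography}
\end{document}
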